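\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{ntheorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{nproposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\omega}
\newcommand{\M}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Stress-Linked Pairs and the Critical Edges \\ of a Rigidity Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the equilibrium stresses of a generic framework interact
with the components of its rigidity matroid. We prove, in every
dimension $d$, that a stress-linked pair of vertices is already
stress-linked in a single component. As a consequence, a graph made of
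connectivity-critical edges of a rigidity matroid never contains
$K_{d+2}$ as a proper subgraph; this answers a question left open by
Jord\'an for all $d \geq 3$. For $d=2$ we also solve his problem of
characterizing the graphs formed by such edges.
\end{abstract}

\section{Introduction}

In~\cite{Hendrickson}, Hendrickson showed that if a graph on at least
$d+2$ vertices is globally rigid in $\R^d$, then its rigidity matroid
$\M_d$ has no bridges. Garamv\"olgyi, Gortler and Jord\'an~\cite{GGJ}
later proved that this matroid is even connected. By the work of
Connelly~\cite{Connelly} and of Gortler, Healy and
Thurston~\cite{GHT}, global rigidity is governed by the kernels of
stress matrices. Garamv\"olgyi~\cite{Garamvolgyi} adapted their
criterion to a single pair of vertices. He defined \emph{stress-linked
pairs}, and showed that the distance between the vertices of such a
pair is determined by the edge lengths of a generic framework.

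This raises the question of whether the connectivity theorem also holds
one pair at a time: does a stress-linked pair always come from a single
component of $\M_d$? As far as we know, the question originates
in~\cite{Garamvolgyi}, and its analogue for globally linked pairs
in~\cite{GJ}.

The question is closely tied to the \emph{connectivity-critical} edges,
whose deletion disconnects a connected rigidity matroid. Recently
Jord\'an~\cite{Jordan} proved two conjectures from~\cite{GJ} by showing
that these edges are bridges of $\M_{d+1}$. He called a graph
\emph{$d$-feasible} if it is formed by the critical edges of some
graph, and posed the problem of characterizing the $d$-feasible graphs.
He noted that for $d \geq 3$ it was not known whether such a graph can
properly contain $K_{d+2}$; see also~\cite[Section 6]{GJJ}. The
classical model for this question is the fact that a minimally
$2$-connected graph on at least four vertices has no
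triangles~\cite{Dirac, Plummer}. The parallel question for minimally
globally rigid graphs was answered by Garamv\"olgyi, Jackson and
Jord\'an~\cite{GJJ}.

In Section~\ref{section:kernel} we study the stress kernel of a graph.
We describe it in terms of derivatives of stresses, and we record how
stresses behave under separations and projective maps.

Section~\ref{section:linked} contains our main theorem: in every
dimension, a stress-linked pair is stress-linked in one component of
the rigidity matroid. A separation of the matroid gives an identity
which holds for all projective images of the framework. We read off the
force acting at a vertex from the pole which appears when that vertex
is sent to infinity.

In Section~\ref{section:critical} we turn to critical edges. We show
that deleting one always enlarges the stress kernel, which strengthens
Jord\'an's theorem, and we deduce that no $d$-feasible graph properly
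contains $K_{d+2}$. Finally we characterize the $2$-feasible graphs. We
do not obtain a full characterization for $d \geq 3$, and we do not
address the analogue of the main theorem for globally linked pairs.

The paper assumes only the elementary theory of matroids and of
infinitesimal rigidity, which can be found in~\cite{Oxley}
and~\cite{GSS}.

\section{The stress kernel of a graph} \label{section:kernel}

Fix $d \geq 1$ and a finite set $V$. We identify a simple graph on $V$
with its set of edges $E$. Choose points $p_a \in \R^d$, for $a \in V$,
whose coordinates $p_{a,j}$ are algebraically independent over $\Q$,
and let $\F$ be the field that these coordinates generate. The real
vector spaces of rigidity theory are all defined over $\F$, so we work
over $\F$ throughout. Let $x_j \in \F^V$ be the vector of $j$-th
coordinates.

A \emph{weighting} of $E$ is a vector $\w \in \F^E$, which we extend by
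zero to the other pairs of vertices. Its restriction to $A \subseteq E$
is denoted $\w_A$. For $y,z \in \F^V$, define
\[
(y \circ z)_{ab} = (y_a-y_b)(z_a-z_b),
\]
and let $L(\w)$ be the symmetric matrix with $y^T L(\w) z = \langle \w,
y \circ z \rangle$. The \emph{load} of $\w$ at the vertex $a$ is the
vector $\sum_b \w_{ab}(p_a-p_b)$. Its $j$-th coordinate is the entry of
$L(\w)x_j$ indexed by $a$.

\begin{definition}
A \emph{stress} of $E$ is a weighting whose load vanishes at every
vertex. The \emph{stress kernel} $\K(E) \subseteq \F^V$ is the
intersection of the kernels of the matrices $L(\w)$, over all stresses
$\w$ of $E$.
\end{definition}

In particular $x_1, \ldots, x_d \in \K(E)$. The circuits of the
\emph{rigidity matroid} $\M_d(E)$ are the minimal supports of nonzero
stresses. A pair $e$ is \emph{linked} in $E$ if $e \in E$ or some
stress of $E+e$ is nonzero on $e$.

A set $A \subseteq E$ is a \emph{separator} if $\w_A$ is a stress for
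every stress $\w$ of $E$. If $A$ and $B=E-A$ are nonempty, we call
$(A,B)$ a \emph{separation}. The minimal nonempty separators are the
\emph{components}, and those of size one are the \emph{bridges}. A
graph with at least two edges and no separation is
\emph{$\M_d$-connected}. We will often use two facts about a separation
$(A,B)$, which hold in any loopless matroid. No pair is linked in both
$A$ and $B$; and if $e \notin E$ is linked in $A$, then $(A+e,B)$ is a
separation of $E+e$.

\medskip

\noindent We first describe the stress kernel by differentiation. The
following is an algebraic form of the description of the Gauss fibers
of the measurement variety in~\cite{GHT}; see also~\cite{Garamvolgyi}.
A derivation $D$ of $\F$ acts on vectors entry by entry.

\begin{nproposition} \label{prop:derivative}
Let $\w$ be a stress and let $y_1, \ldots, y_d \in \F^V$. Then
$L(\w)y_j=0$ for all $j$ if and only if
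\[
\Big\langle D\w, \, \sum_{j} x_j \circ y_j \Big\rangle = 0
\]
for every derivation $D$ of $\F$.
\end{nproposition}

\begin{proof}
Differentiating $L(\w)x_j=0$ gives $L(D\w)x_j = -L(\w)Dx_j$. Therefore
\[
\Big\langle D\w, \, \sum_{j} x_j \circ y_j \Big\rangle
= -\sum_j (Dx_j)^T L(\w) y_j.
\]
This proves one direction. For $D = \partial/\partial p_{a,j}$, the
right hand side is $-(L(\w)y_j)_a$, which proves the other.
\end{proof}

\noindent Next, the stress kernel is large enough to deform the two
sides of a separation independently. The product structure behind this
statement is also the starting point of~\cite{GGJ}.

\begin{nproposition} \label{prop:separation}
Let $(A,B)$ be a separation of $E$, and let $z \in \K(A)$. There are
$y_1, \ldots, y_d \in \K(E)$ such that $\sum_j x_j \circ y_j$ agrees
with $x_1 \circ z$ on $A$ and vanishes on $B$.
\end{nproposition}

\begin{proof}
Let $X \in \F^E$ be equal to $x_1 \circ z$ on $A$ and to $0$ on $B$. If
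$\sigma$ is a stress of $E$, then $\sigma_A$ is a stress of $A$, so
$\langle \sigma, X \rangle = x_1^T L(\sigma_A) z = 0$. The stresses of
$E$ form the orthogonal complement of the image of the linear map
$(y_1, \ldots, y_d) \mapsto \sum_j x_j \circ y_j \in \F^E$. Hence
$X = \sum_j x_j \circ y_j$ on $E$, for some $y_1, \ldots, y_d$.

Applying Proposition~\ref{prop:derivative} to $\sigma_A$ and
$(z,0,\ldots,0)$, we get
\[
\langle D\sigma, X \rangle = \langle D\sigma_A, x_1 \circ z \rangle = 0
\]
for every derivation $D$. Applying it to $\sigma$ and
$(y_1, \ldots, y_d)$, we conclude that $L(\sigma)y_j=0$ for all $j$.
\end{proof}

\noindent Finally, we need the classical projective invariance of
stresses~\cite{CW}. For $c \in \Q^d$, write $s_a = 1 + c \cdot p_a$.
The map $p \mapsto p/(1+c \cdot p)$ has the inverse $p \mapsto
p/(1-c\cdot p)$, so there is an automorphism $\tau$ of $\F$ with
$\tau(p_a)=p_a/s_a$ for all $a$.

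\begin{nproposition} \label{prop:projective}
If $\w$ is a stress of $E$, then so is the weighting with entries
$\tau^{-1}(s_a s_b \, \w_{ab})$.
\end{nproposition}

\begin{proof}
The image under $\tau$ of its load at $a$ is
\[
\sum_b s_a s_b \, \w_{ab} \Big( \frac{p_a}{s_a} - \frac{p_b}{s_b} \Big)
= s_a \sum_b \w_{ab}(p_a-p_b) - p_a \sum_b \w_{ab} \, c \cdot (p_a-p_b),
\]
and both sums on the right vanish.
\end{proof}

\section{Stress-linked pairs} \label{section:linked}

\begin{definition} \cite{Garamvolgyi}
A pair $e=uv$ is \emph{stress-linked} in $E$ if it is linked in $E$ and
$\K(E+e)=\K(E)$.
\end{definition}

\begin{ntheorem} \label{theorem:main}
Let $d \geq 1$. If a pair is stress-linked in $E$, then it is
stress-linked in exactly one component of $\M_d(E)$.
\end{ntheorem}

\begin{proof}
Call the pair $e=uv$. It cannot be linked in two components, and the
statement is trivial if $e \in E$. So let $e \notin E$, and let $(A,B)$
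be a separation of $E$. By induction on the number of components, it is
enough to show that $e$ is stress-linked in $A$ or in $B$.

Call a stress $\w$ of $E+e$ \emph{normalized} if $\w_e=1$. We claim
that
\begin{equation} \label{eq:basic}
\sum_{ab \in A} (D\w_{ab}) \, (x_1 \circ z)_{ab} = 0
\end{equation}
for every normalized stress $\w$, every derivation $D$, and every
$z \in \K(A)$. Indeed, the vectors $y_j$ of
Proposition~\ref{prop:separation} lie in $\K(E)=\K(E+e)$. By
Proposition~\ref{prop:derivative}, $D\w$ is orthogonal to
$\sum_j x_j \circ y_j$. The edges of $B$ contribute nothing to this
inner product, and neither does $e$, since $D\w_e=0$. This
proves~(\ref{eq:basic}).

Now fix a normalized stress $\w$ and a vertex $w \neq u,v$. We will
show that the load of $\w_A$ at $w$ is zero. Write $\xi_a = p_{a,1}$
and $D = \partial/\partial \xi_w$. For $c \in \Q^d$,
Proposition~\ref{prop:projective} shows that
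\[
\tau^{-1} \Big( \frac{s_a s_b}{s_u s_v} \, \w_{ab} \Big)
\]
defines another normalized stress. Use~(\ref{eq:basic}) for this
stress, the derivation $\tau^{-1} D \tau$, and $z=x_1$, and then apply
$\tau$. The result is
\[
\sum_{ab \in A} D \Big( \frac{s_a s_b}{s_u s_v} \, \w_{ab} \Big)
\Big( \frac{\xi_a}{s_a} - \frac{\xi_b}{s_b} \Big)^2 = 0.
\]
We have $Ds_w=c_1$, and $Ds_a=0$ for $a \neq w$. Multiplying by
$s_us_v$, we get
\begin{equation} \label{eq:poles}
\sum_{ab \in A} (D\w_{ab}) \, s_a s_b
\Big( \frac{\xi_a}{s_a} - \frac{\xi_b}{s_b} \Big)^2
+ c_1 \sum_{b \, : \, wb \in A} \w_{wb} \, s_b
\Big( \frac{\xi_w}{s_w} - \frac{\xi_b}{s_b} \Big)^2 = 0.
\end{equation}

The left hand side is a rational function of $c$ with coefficients in
$\F$. It vanishes on $\Q^d$, so it vanishes identically. Consider the
affine hyperplane $s_w=0$ of $\F^d$, which is different from the
hyperplanes $s_b=0$ for $b \neq w$. Along it, the first sum
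in~(\ref{eq:poles}) has at most a simple pole. So if we
multiply~(\ref{eq:poles}) by $s_w^2$ and restrict to this hyperplane,
where $s_b = c \cdot (p_b-p_w)$, we are left with
\[
c_1 \, \xi_w^2 \, \Big( c \cdot \sum_{b \, : \, wb \in A}
\w_{wb} (p_b-p_w) \Big) = 0.
\]
The hyperplane is irreducible and does not contain the origin, so no
product of two nonzero linear forms in $c$ vanishes on it. Therefore
the load of $\w_A$ at $w$ is zero.

Let $f_u$ and $f_v$ be the two remaining loads of $\w_A$. We argue as
in \cite[Lemma 3.1]{Jordan}. The loads of any weighting add up to zero,
so $f_v=-f_u$. Hence
\[
x_i^T L(\w_A) x_j = (p_u-p_v)_i \, (f_u)_j.
\]
This is symmetric in $i$ and $j$, so $f_u = t(p_u-p_v)$ for some
$t \in \F$. If $t \neq 0$, giving $e$ the weight $-t$ extends $\w_A$ to
a stress of $A+e$, and $e$ is linked in $A$. If $t=0$, then $\w-\w_A$
is a stress of $B+e$, and $e$ is linked in $B$.

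By symmetry we may assume that $e$ is linked in $A$. It remains to
prove that $\K(A) \subseteq \K(A+e)$. Choose a normalized stress $\w'$
supported on $A+e$, and let $z \in \K(A)$. For every derivation $D$,
the vector $D\w'$ is supported on $A$, so~(\ref{eq:basic}) says that
$\langle D\w', x_1 \circ z \rangle = 0$. By
Proposition~\ref{prop:derivative}, $L(\w')z=0$. Every stress of $A+e$
is a multiple of $\w'$ plus a stress of $A$, so $z \in \K(A+e)$.
\end{proof}

{\bf Example:} The hypothesis on the kernels cannot be dropped. The
$d+2$ points of a copy of $K_{d+2}$ satisfy an affine dependence
$\lambda \in \F^V$, unique up to scaling, which is nonzero at each of
them. The stresses of $K_{d+2}$ are the multiples of
\begin{equation} \label{eq:simplex}
\kappa_{ab} = -\lambda_a \lambda_b, \qquad \textrm{for which} \qquad
L(\kappa) = \lambda \lambda^T.
\end{equation}
Any edge $e$ is linked in $K_{d+2}-e$. The components of that graph are
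single edges, and $e$ is linked in none of them. Here adding $e$
shrinks the stress kernel from $\F^V$ to the hyperplane
$\lambda^{\perp}$.

\section{The critical edges} \label{section:critical}

From now on, graphs have no isolated vertices, and $V(G)$ denotes the
set of ends of the edges of $G$.

\begin{definition} \cite{Jordan}
An edge $e$ of an $\M_d$-connected graph $G$ is \emph{critical} if
$G-e$ has a separation. If all its edges are critical, $G$ is
\emph{minimally $\M_d$-connected}. A graph $H$ is \emph{$d$-feasible}
if it is the set of critical edges of some $\M_d$-connected graph.
\end{definition}

\begin{corollary}
If $e$ is a critical edge of an $\M_d$-connected graph $G$, then
$\K(G-e)$ is strictly larger than $\K(G)$.
\end{corollary}

\begin{proof}
Since $G$ is $\M_d$-connected, $e$ is linked in $G-e$. Suppose that the
two kernels are equal. By Theorem~\ref{theorem:main}, $e$ is linked in
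a component $A$ of $G-e$. Then $A+e$ is a separator of $G$, so $A=G-e$,
and $e$ is not critical.
\end{proof}

In the language of~\cite{GJJ}, minimally $\M_d$-connected graphs are
stress-independent. The corollary contains Jord\'an's theorem that a
critical edge is a bridge of $\M_{d+1}(G)$; compare~\cite{GJJ}. To see
this, take $y \in \K(G-e)$ outside $\K(G)$. There is a nonzero
$\mu \in \F^V$ such that $L(\sigma)y = \sigma_e \mu$ for every real
stress $\sigma$ of $G$. A stress in dimension $d+1$ also satisfies
$L(\sigma)z=0$ for a new generic vector $z$. Thus $\sigma_e z^T\mu=0$,
and $\sigma_e=0$.

The corollary also answers the question about complete subgraphs.

\begin{ntheorem} \label{theorem:simplex}
Let $d \geq 1$, and let $G$ be an $\M_d$-connected graph which contains
a copy $K$ of $K_{d+2}$. If every edge of $K$ is critical, then $G=K$.
Therefore no $d$-feasible graph contains $K_{d+2}$ as a proper
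subgraph.
\end{ntheorem}

\begin{proof}
Let $\kappa$ and $\lambda$ be as in~(\ref{eq:simplex}). For each
$e \in K$, choose $y_e \in \K(G-e)$ outside $\K(G)$. If $\w$ is a
stress of $G$, then $\w - (\w_e/\kappa_e)\kappa$ is a stress of $G-e$,
so
\[
L(\w) y_e = \frac{\w_e}{\kappa_e} \, (\lambda^T y_e) \, \lambda.
\]
Since $y_e \notin \K(G)$, we have $\lambda^Ty_e \neq 0$. Rescale $y_e$
so that $\lambda^Ty_e=1$. For any $e,f \in K$, the symmetry of $L(\w)$
now gives
\[
\frac{\w_e}{\kappa_e} = y_f^T L(\w) y_e = y_e^T L(\w) y_f
= \frac{\w_f}{\kappa_f}.
\]
Hence $\w_K$ is a multiple of $\kappa$. This shows that $K$ is a
separator of $G$, so $G=K$.
\end{proof}

\medskip

For $d=2$ we can describe all the feasible graphs. We will use the
following two known results.

\begin{theorem} \cite[Section 3]{JJ}
If $G$ is $\M_2$-connected, then $G$ is a $2$-connected graph, and
$G-e$ has rank $2|V(G)|-3$ for every edge $e$.
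\end{theorem}

\begin{theorem} \cite[Theorem 5.1]{Jordan}
For $d \geq 2$, every $\M_d$-independent graph is a subgraph of an
$\M_d$-circuit, possibly on more vertices.
\end{theorem}

Say that a set of vertices is \emph{linked} in $E$ if all its pairs
are. By the first theorem, every component $C$ of $\M_2(H)$ has rank
$2|V(C)|-3$, so $V(C)$ is linked in $C$. It follows that two components
share at most one vertex. We also need a gluing statement.

\begin{nproposition} \label{prop:glue}
Let $E$ be the disjoint union of $E_0$ and $E_1$. Let $W$ be a set of
at least two vertices which is linked in $E_0$ and contains
$V(E_0) \cap V(E_1)$.
\begin{enumerate}
\item[(i)] Whether a subset of $E_1$ is a separator of $E$ depends only
on $E_1$ and $W$.
\item[(ii)] If $(A,B)$ is a separation of $E_0$ and $W$ is linked in
$A$, then $(A \cup E_1, B)$ is a separation of $E$.
\end{enumerate}
\end{nproposition}

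\begin{proof}
The restriction to $E_1$ of a stress of $E$ has no load outside $W$.
Conversely, take a weighting of $E_1$ with no load outside $W$. Its
load is orthogonal to all infinitesimal isometries. The complete graph
on $W$ has no other infinitesimal motions, so this load is cancelled by
a weighting of that graph, and hence by a weighting of any graph in
which $W$ is linked.

So the restrictions to $E_1$ of the stresses of $E$ are exactly the
weightings with no load outside $W$, and $(i)$ follows. For $(ii)$, let
$\w$ be a stress of $E$. Extend $\w_{E_1}$ to a stress $\w'$ of
$A \cup E_1$. Then $\w-\w'$ is a stress of $E_0$, so its restriction to
$B$ is a stress; and this restriction is $\w_B$.
\end{proof}

Let $C$ be a subgraph of $H$. A \emph{region} of $C$ in $H$ is the
vertex set of a connected component, in the sense of graph theory, of
$H-V(C)$. Its \emph{boundary} is the set of its neighbors in $V(C)$.

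\begin{definition}
A component $C$ of $\M_2(H)$ with at least two edges is
\emph{admissible} if there is a nonempty family $\W$ of subsets of
$V(C)$, each with at least two elements, such that:
\begin{enumerate}
\item[(a)] the boundary of every region of $C$ in $H$ is contained in a
member of $\W$, and
\item[(b)] for every $e \in C$ there is a separation $(A,B)$ of $C-e$
such that each member of $\W$ is linked in $A$ or in $B$.
\end{enumerate}
\end{definition}

Notice that a member of $\W$ never contains both ends of an edge
$e \in C$; otherwise the separation in $(b)$ would extend to $C$.

\begin{ntheorem} \label{theorem:plane}
A graph $H$ is $2$-feasible if and only if it is minimally
$\M_2$-connected, or every component of $\M_2(H)$ with at least two
edges is admissible.
\end{ntheorem}

\begin{proof}
Assume that $H$ is the set of critical edges of $G$, and let $C$ be a
component of $\M_2(H)$ with at least two edges. If $C=G$, then $H=G$ is
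minimally $\M_2$-connected. Otherwise let $\W$ consist of the
boundaries of the regions of $C$ in $G$, together with the pairs of
$V(C)$ which are edges of $G-C$. This family is nonempty and satisfies
$(a)$. Its members have at least two elements because $G$ is
$2$-connected.

To check $(b)$, let $e \in C$, and let $A_1, \ldots, A_t$ be the
components of $\M_2(G-e)$, where $t \geq 2$. Since $e$ is linked in
$C-e$, a component disjoint from $C$ would be a separator of $G$. So
every $A_i$ meets $C$. Writing $r$ for the rank, we have
\[
\sum_i \big( 2|V(A_i)|-3 \big) = 2|V(G)|-3
\]
and
\[
\sum_i \big( 2|V(A_i) \cap V(C)|-3 \big) \geq \sum_i r(A_i \cap C)
= 2|V(C)|-3.
\]
Subtracting, $\sum_i |V(A_i)-V(C)| \leq |V(G)-V(C)|$. The sets $V(A_i)$
cover $V(G)$, so equality holds throughout. Thus each vertex outside
$V(C)$ lies in only one $V(A_i)$, and $V(A_i) \cap V(C)$ is linked in
$A_i \cap C$. It follows that all the edges which meet a given region
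lie in the same $A_i$. Hence each member of $\W$ is linked in some
$A_i \cap C$, and $(b)$ holds with $A = A_1 \cap C$.

\medskip

Conversely, a minimally $\M_2$-connected graph is clearly feasible. For
the other case, we prove the following claim by induction on $|\C|$. If
$\C$ is a set of admissible components of a graph $H$, then $H$ has an
$\M_2$-connected supergraph $G$ in which the bridges of $\M_2(H)$ and
the edges of the members of $\C$ are critical.

If $\C$ is empty, extend a basis of $\M_2(H)$ to a circuit $G_0$, and
let $G = G_0 \cup H$. Every edge of $H$ is linked in $G_0$, so $G$ is
$\M_2$-connected. Let $f$ be a bridge of $\M_2(H)$. Then $f \in G_0$,
so the circuit $G_0$ has an edge $g \notin H$. The independent set
$G_0-f-g$ spans $G-f-g$ but does not span $g$. So $g$ is a bridge of
$\M_2(G-f)$, and $f$ is critical.

Now let $C \in \C$, with its family $\W$. For each region $Z$ of $C$ in
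$H$, choose $W_Z \in \W$ containing its boundary, and let $E_Z$ be the
set of edges of $H$ which meet $Z$. Any other component of $\M_2(H)$ is
a single edge or a $2$-connected graph, and it has at most one vertex
in $V(C)$. So it lies in one of the sets $E_Z$. Let $Q_Z$ be the
complete graph on $W_Z$ and two new vertices, and let
$H_Z = E_Z \cup Q_Z$. By Proposition~\ref{prop:glue}$(i)$, the
components of $\M_2(H_Z)$ are $Q_Z$ and the components of $\M_2(H)$
inside $E_Z$.

Each $C' \in \C$ inside $E_Z$ is still admissible in $H_Z$. Indeed, a
region of $C'$ in $H_Z$ which avoids $V(Q_Z)$ is a region of $C'$ in
$H$, with the same boundary. Only one region meets $V(Q_Z)$. Its
boundary is contained in that of the region of $C'$ in $H$ which
contains the connected graph $C-V(C')$.

By induction we obtain supergraphs $G_Z$ of the graphs $H_Z$. Choose
all the new vertices to be distinct, and let $G$ be the union of $C$
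and the $G_Z$. The pairs of $W_Z$ are edges of $G_Z$ and are linked in
$C$, so $G$ is $\M_2$-connected.

Suppose that $f \in E_Z$ is critical in $G_Z$. Then $\M_2(G_Z-f)$ has a
component disjoint from $Q_Z$. Apply Proposition~\ref{prop:glue}$(i)$,
with $W=W_Z$ and with $E_1$ the set of edges of $G_Z-f$ not contained
in $W_Z$. It shows that this component is a separator of $G-f$, so $f$
is critical in $G$. If $e \in C$, start with the separation of $C-e$
given by $(b)$, and add the graphs $G_Z$ one at a time; none of them
contains $e$. By Proposition~\ref{prop:glue}$(ii)$, we end with a
separation of $G-e$. This proves the claim.

So if all the components of $\M_2(H)$ with at least two edges are
admissible, there is a graph $G$ in which every edge of $H$ is
critical. We finish as in~\cite[Theorem 5.2]{Jordan}, by attaching a
copy of $K_5$ along each edge of $G-H$. The new graph is
$\M_2$-connected, and the edges of $H$ remain critical by
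Proposition~\ref{prop:glue}$(ii)$. Any other edge $h$ is linked in the
$\M_2$-connected graph $K_5-h$, so it is not critical.
\end{proof}

{\bf Example:} The graph $K_{3,4}$ is an $\M_2$-circuit. Add a pendant
edge at a vertex $a$. If $a$ has degree $4$ in $K_{3,4}$, the resulting
graph is $2$-feasible: let $\W$ consist of the color class of size $3$,
and for $e \in K_{3,4}$ let $A$ be the copy of $K_{3,3}$ which avoids
$e$. If $a$ has degree $3$, it is not. In that case some member of $\W$
would contain $a$ and a vertex not adjacent to $a$. But when $e$ is
incident to $a$, the only rigid subgraph of $K_{3,4}-e$ containing
these two vertices is the whole graph, so they are linked in no proper
subgraph.

\medskip

The proof of Theorem~\ref{theorem:plane} relies on the rigidity of
$\M_2$-connected graphs. For $d \geq 3$ there are flexible circuits,
and the characterization of the $d$-feasible graphs remains open.

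\end{document}
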